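# General position and $\mathbb A^1$-connectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path in a manifold can be pushed off a submanifold of codimension two. We prove an analogue in unstable $\mathbb A^1$-homotopy theory, for every smooth variety over every field: an $\mathbb A^1$-equivalence starting at a generic point survives the deletion of any closed subset of codimension at least two that misses its endpoint. The proof develops a deformation theory for ghost homotopies.

We deduce that the complement of such a subset in a smooth $\mathbb A^1$-connected variety is $\mathbb A^1$-connected exactly when it has a rational point. This addresses a problem going back to Asok and Doran and recently recalled by Brazelton and Levinson. We also obtain excision for $\mathbb A^1$-homotopy sheaves without higher connectivity hypotheses, a fibration theorem, and the invariance of $\mathbb A^1$-connectedness under proper birational morphisms of open varieties.

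## 1. Introduction

In quadratically enriched enumerative geometry, conservation of number comes from connectedness. An enriched count is a section of the Grothendieck–Witt sheaf on a parameter space, and it takes a single value once that space is $\mathbb A^1$-connected [KLSW, BL]. Usually the count is defined only away from a degenerate locus of codimension two. For this reason Brazelton and Levinson build their $\mathbb A^1$-chambers out of *essentially $\mathbb A^1$-connected* varieties, the complements of such loci in smooth $\mathbb A^1$-connected varieties. They record as open the expectation that, over an infinite field, these varieties are $\mathbb A^1$-connected [BL, §2.4]. The problem goes back to Asok and Doran, whose excision theorem takes this connectedness as a hypothesis [AD, Theorem 4.1].

On a manifold one would move a path into general position. Two things obstruct this argument for varieties:

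- An affine line may be rigid. The usual remedy for a rational curve is to attach free curves and smooth the result, but a smoothing of two affine lines has two punctures.
- On a non-proper variety, $\mathbb A^1$-equivalence involves *ghost homotopies*. These are glued from Nisnevich-local pieces along further homotopies, nested to arbitrary depth.

In the first part of the paper we prove a general position theorem in spite of this. Call $x\in X(K)$ *generic* if it maps to the generic point of $X$ and $K/k(X)$ is separable.

**Theorem 1.1** (General position; see Theorem 5.1). *Let $X$ be a smooth variety over a field $k$, and let $U\subseteq X$ be open with complement of codimension at least two. Let $x,y\in U(K)$ with $x$ generic. If $x$ and $y$ are $\mathbb A^1$-equivalent in $X$, then they are $\mathbb A^1$-equivalent in $U$.*

In the second part we apply this to $\mathbb A^1$-connected varieties.

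**Theorem 1.2** (Excision; Corollary 5.4 and Theorem 5.5). *Let $X$ be a smooth $\mathbb A^1$-connected variety over a field $k$, and let $U\subseteq X$ be open with complement of codimension at least $d\ge2$.*

1. *$U$ is $\mathbb A^1$-connected if and only if $U(k)\neq\emptyset$.*
2. *If $k$ is infinite and perfect and $u\in U(k)$, then $\pi_i^{\mathbb A^1}(U,u)\to\pi_i^{\mathbb A^1}(X,u)$ is an isomorphism for $i\le d-2$ and an epimorphism for $i=d-1$.*

The first statement is a special case of the following.

**Theorem 1.3** (Fibrations; see §5.2). *Let $\varphi\colon Y\to X$ be a morphism of smooth $k$-varieties with $X$ $\mathbb A^1$-connected. Suppose that the generic fiber is smooth and $\mathbb A^1$-connected over $k(X)$, and that $\varphi$ has a section over $\widehat{\mathcal O}_{X,z}$ for every point $z$ of codimension one. Then $Y$ is $\mathbb A^1$-connected if and only if $Y(k)\ne\emptyset$.*

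Thus the expectation in [BL] holds over every large field, including $\mathbb R$, $\mathbb Q_p$ and all algebraically closed fields. It also holds over every infinite field when $X$ is unirational. For an arbitrary infinite field, what remains is the existence of a rational point on $U$. We do not settle this; it is equivalent to the Zariski density of rational points on smooth $\mathbb A^1$-connected varieties (Remark 6.3).

The closest earlier result is the theorem of Asok–Doran. It gives Theorem 1.2(2) assuming that $U$ is $\mathbb A^1$-connected and that $X$ is $\mathbb A^1$-$(d-3)$-connected. Shimizu [Sh] assumes instead that $U$ and $X$ are both $\mathbb A^1$-simply connected. Stable and homological forms of excision are due to Morel [Mo1] and Asok [As], but stable connectedness does not imply connectedness, even for rationally connected complex projective varieties [FL]. For proper $X$ and $Y$ in characteristic zero, Theorem 1.3 is [BHS2, Corollary 2.5]. In that setting $\mathbb A^1$-equivalence is $R$-equivalence [AM], and no ghost homotopies are needed. For open varieties, Choudhury–Roy [CR] used ghost homotopies to produce affine lines.

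Our strategy is to allow rational curves with many punctures, provided that the invariant under study extends across them. Such curves can be attached to each other and smoothed, and an induction on depth replaces a ghost homotopy by a single curve of this kind. We borrow several ideas:

- comb smoothing from [KMM, GHS] (see [CZ] for a logarithmic version);
- the use of Laurent series fields from [Ko], and formal patching from [HH];
- the approximation of $R$-equivalent arcs from Roth–Starr [RS].

The enriched counts in [KLSW, BL] depend only on the Galois type of a configuration of points. In dimension at least two, our results give a universal form of this phenomenon.

**Example 1.4** (Proposition 6.5). Let $X$ be smooth, quasi-projective and $\mathbb A^1$-connected, of dimension at least two, in characteristic zero. Two $K$-points of the space of unordered configurations of $n$ points in $X$ are $\mathbb A^1$-equivalent if and only if they have the same Galois type.

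## 2. Background on $\mathbb A^1$-connected components

We collect the facts we need about $\pi_0^{\mathbb A^1}$ and isolate the gluing property that drives the argument.

### 2.1. Ind-smooth algebras

**Notation 2.1.** Varieties are integral and separated. A $k$-algebra is *ind-smooth* if it is a filtered colimit of smooth $k$-algebras. We extend functors from smooth to ind-smooth algebras by taking colimits. All field extensions are assumed separable, but not necessarily finitely generated. For a closed point $p\in\mathbb P^1_K$, we write $O_p$ for the completed local ring and $K_p$ for its fraction field.

Popescu's theorem says that a regular homomorphism of noetherian rings is a filtered colimit of smooth ones [St, 07GC]. Completion of an excellent local ring is a regular homomorphism. In particular, $O_p$ and $K[[\epsilon_1,\dots,\epsilon_r]]$ are ind-smooth over $k$, and $K_p/K(t)$ is separable.

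If $g\in W(R)$ and $\partial\in\mathrm{Der}_k(R)$, we write $\partial g\in g^*T_W$ for the resulting tangent vector.

**Lemma 2.2.** *Let $R$ be ind-smooth, let $W$ be a smooth variety, and let $g\in W(R)$. If the vectors $\partial g$ generate $g^*T_W$, then $g$ is flat. If $R$ is also a field, then $g$ is generic.*

*Proof.* Write $R=\operatorname{colim}B_i$ with $B_i$ smooth and with $g$ induced by $g_i\in W(B_i)$. At a prime of $R$ with residue field $\kappa$, the composite $g^*\Omega_W\otimes\kappa\to\Omega_{B_i}\otimes\kappa\to\Omega_R\otimes\kappa$ is injective. So $g_i$ is smooth at the corresponding prime of $B_i$. Both claims follow by passing to the colimit. ∎

### 2.2. $\mathbb A^1$-equivalence

A *motivic space* is an $\mathbb A^1$-invariant Nisnevich sheaf of spaces on smooth $k$-schemes. The localization onto motivic spaces is denoted $\mathrm L_{\rm mot}$; it commutes with separable extension of the base field. Two points of $X(K)$ are *$\mathbb A^1$-equivalent* if they agree in $\pi_0^{\mathbb A^1}(X)(K)=\pi_0(\mathrm L_{\rm mot}X(K))$.

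The map $X\to\pi_0^{\mathbb A^1}(X)$ is an epimorphism [MV, §2, Corollary 3.22], and connectedness of a motivic space can be tested on fields ([Mo1, Lemma 6.1.3]; see [HK] for finite $k$). This gives the following.

**Proposition 2.3** (Morel). *A smooth variety $X$ is $\mathbb A^1$-connected if and only if $X(k)\ne\emptyset$ and, for every $K/k$, any two points of $X(K)$ are $\mathbb A^1$-equivalent.*

For a sheaf of sets $\mathcal G$, let $\mathcal S(\mathcal G)$ be the Nisnevich sheafification of its quotient by the relations $h(0)\sim h(1)$, for $h\in\mathcal G(V\times\mathbb A^1)$. Write $x\sim_n y$ if $x,y\in X(K)$ agree in $\mathcal S^n(X)(K)$. Then $X(R)\to\mathcal S^n(X)(R)$ is surjective for henselian local $R$. The relation $\sim_{n+1}$ is generated by the pairs that lift the two ends of an element of $\mathcal S^n(X)(K[t])$; such an element is a ghost homotopy.

**Proposition 2.4** (Balwe–Hogadi–Sawant [BHS1, Theorem 1]). *The sheaf $\operatorname{colim}_n\mathcal S^n(X)$ is $\mathbb A^1$-invariant. Hence $\mathbb A^1$-equivalent points satisfy $x\sim_ny$ for some $n$.*

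### 2.3. Unramified classes

**Definition 2.5.** An *invariant* is a functor $P$ from ind-smooth $k$-algebras to sets with the following properties.

- (P1) $P$ commutes with filtered colimits.
- (P2) $P(K)\to P(K[t])$ is bijective for every field $K/k$.
- (P3) Let $A=K[t][1/g]$, let $(\varpi)$ be a maximal ideal of $A$, and let $A^h$ be the henselization there. Then $P(A)\to P(A[1/\varpi])\times_{P(A^h[1/\varpi])}P(A^h)$ is surjective.

**Example 2.6.** For any motivic space $\mathcal Y$, the functor $R\mapsto\pi_0(\mathcal Y(R))$ is an invariant; (P3) is Nisnevich excision. When $\mathcal Y=\mathrm L_{\rm mot}Y$ we denote it by $P_Y$.

**Terminology 2.7.** Let $W$ be a smooth variety over $k$ or over an extension of $k$, and let $\alpha$ be a class in $P$ of its function field. We say $\alpha$ is *unramified* at a codimension one point $z$ if its image over $\operatorname{Frac}\widehat{\mathcal O}_{W,z}$ lifts to $P(\widehat{\mathcal O}_{W,z})$. It is *unramified on $W$* if this holds for all such $z$.

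A flat map from the spectrum of a discrete valuation ring sends the closed point to a point of codimension at most one. Flat pullbacks of unramified classes are therefore unramified.

The next lemma is a form of the gluing argument in [BHS2, Theorem 2.2].

**Lemma 2.8.** *Let $\alpha\in P(K(t))$ be unramified at every closed point of $\mathbb P^1_K$ other than a rational point $e$. Then $\alpha$ comes from some $c\in P(K)$. If $p\ne e$ is rational and $\beta\in P(O_p)$ is any lift of $\alpha$, then $\beta(p)=c$. In particular, $P(K)\to P(K((t)))$ is injective.*

*Proof.* We may assume $e=\infty$. Let $q\ne e$ be a closed point, with uniformizer $\varpi$, henselization $O^h$, and lift $\beta_q\in P(O_q)$. By Popescu's theorem and (P1), $\beta_q$ comes from a class over a smooth $O^h$-algebra $B$ that agrees with $\alpha$ over $B[1/\varpi]$. Hensel's lemma gives a map $B\to O^h$ congruent modulo $\varpi$ to $B\to O_q$. We obtain a lift of $\alpha$ over $O^h$, with the same value as $\beta_q$ when $q$ is rational.

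Extend $\alpha$ to some $K[t][1/g]$ and apply (P3) at each zero of $g$. The result lies in $P(K[t])=P(K)$, and it restricts to the lifts chosen at those zeros. So its value is $\beta(p)$ if $g(p)=0$ and we chose $\beta$ at $p$. Fixing a lift at a second rational point shows that this value does not depend on $\beta$. Taking $\beta$ constant gives the uniqueness of $c$ and the last claim. ∎

## 3. Charts, sprays and free points

We now set up a deformation theory for punctured rational curves. Charts describe the punctures that are allowed, and sprays are the families that will serve as teeth of combs.

**Notation 3.1.** In Sections 3 and 4 we fix a smooth $k$-variety $X$, an invariant $P$, and a class $\alpha\in P(k(X))$ that is unramified on $X$. We write $\alpha(g)$ for its pullback along a dominant rational map $g$.

### 3.1. Free points

**Definition 3.2.** A *chart* is a dominant rational map $\pi\colon W\dashrightarrow X$ from a smooth $k$-variety such that $\alpha(\pi)$ is unramified on $W$.

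A *spray* is a rational map $s\colon W\times\mathbb A^1\dashrightarrow X$, with $W$ a smooth $k$-variety, such that:

- $s$ is defined along $W\times\{0,1\}$, with restrictions $s_0,s_1\colon W\to X$;
- $s_0$ is smooth;
- $\alpha(s)=\alpha(s_0)$ in $P(k(W)(u))$, where $u$ is the coordinate on $\mathbb A^1$.

We say that $x\in X(K)$ is *joined to* $y\in X(K)$ if $x=s_0(w)$ and $y=s_1(w)$ for some spray and some $w\in W(K)$.

The word spray is borrowed from Gromov. The identity of $X$ is a chart, and the constant spray joins each point to itself. Every spray gives a chart $W\times\mathbb P^1\dashrightarrow X$, since its class is pulled back along the smooth map $s_0\circ\mathrm{pr}_W$.

Given $x\in X(K)$ and a spray, the fiber $W_x$ of $s_0$ is a smooth $K$-scheme. It carries a *velocity* map $\theta\colon W_x\to T_xX$, defined by $\theta(w)=\partial_us(w,0)$.

**Definition 3.3.** Let $N(x)\subseteq x^*\Omega_X$ be the $K$-subspace of covectors $\xi$ such that $\xi(\partial x)=0$ for all $\partial\in\mathrm{Der}_k(K)$, and $\xi(\theta)=0$ in $\mathcal O(W_x)$ for every spray. The point $x$ is *free* if $N(x)=0$.

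**Lemma 3.4.**

1. *Generic points are free.*
2. *For $K'/K$ separable, $x\in X(K)$ is free if and only if it is free over $K'$.*
3. *If $\tilde x\in X(K[[\epsilon]])$ has free reduction $x$, then $\tilde x$ is free over $K((\epsilon))$.*

*Proof.* The space $N(x)$ is the intersection of the kernels of the linear maps from $x^*\Omega_X$ to $\Omega_{K/k}$ and to the rings $\mathcal O(W_x)$. For a separable extension $K'/K$, the map $\Omega_{K/k}\otimes K'\to\Omega_{K'/k}$ is injective. This gives (1), and it gives $N(x_{K'})=N(x)\otimes K'$, hence (2).

For (3), suppose $0\ne\xi\in N(\tilde x)$. Scale $\xi$ to be integral with nonzero reduction. Derivations of $K$ act coefficientwise on $K[[\epsilon]]$, and $W_{\tilde x}$ is flat over $K[[\epsilon]]$. So the reduction of $\xi$ lies in $N(x)$, a contradiction. ∎

### 3.2. The deformation bundle

We regard $f\in X(K(t))$ as a rational curve. It is called free if it is free as a $K(t)$-point.

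**Terminology 3.5.** A *local lift* of $f$ at a closed point $p\in\mathbb P^1_K$ consists of a smooth $k$-variety $W_p$, a rational map $\pi_p\colon W_p\dashrightarrow X$, and a point $w_p\in W_p(O_p)$. We require that $\pi_p$ be defined and smooth at the generic point of the arc $w_p$, and that $\pi_p(w_p)=f$ in $X(K_p)$. We say $f$ is *charted* at $p$ if it has a local lift in which $\pi_p$ is a chart. This holds wherever $f$ is regular, using the identity chart.

A *presentation* of $f$ is a finite set $\Sigma\supseteq\{0,1,\infty\}$ of closed points, with a local lift at each, such that $f$ maps $C=\mathbb P^1_K\setminus\Sigma$ into an affine open $X^\circ\subseteq X$.

A presentation determines a vector bundle $\mathcal E$ on $\mathbb P^1_K$. Over $C$ it is $f^*T_X$, and its completed stalk at $p\in\Sigma$ is the lattice
$$d\pi_p(w_p^*T_{W_p})\subseteq f^*T_X\otimes K_p .$$
Extend each $\partial\in\mathrm{Der}_k(K)$ by $\partial t=0$. These derivations and $t\partial_t$ preserve every $O_p$. By the chain rule, $\partial f$ and $t\partial_tf$ are global sections of $\mathcal E$, and the latter vanishes at $0$.

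**Lemma 3.6** (Attaching teeth). *Let $f$ be free, with a given presentation. After adding finitely many points to $\Sigma$, with local lifts to charts, we may arrange that*

$(*)$ *for every nonzero $\xi\in H^0(\mathcal E^\vee)$ there is $\partial\in\mathrm{Der}_k(K)$ with $\xi(\partial f)\in K^\times$.*

*In particular $\mathcal E$ is then globally generated.*

*Proof.* Suppose that $\xi\in H^0(\mathcal E^\vee)$ and that $\xi(\theta)\ne0$ on $W_f$ for some spray. Let $V\subseteq C\times_XW$ be the nonempty open set where $\xi(\theta)$ is invertible. It is smooth over $C$.

We claim that $V$ has an $O_p$-point over $C$ for some closed $p\in C$. The generic fiber of $V$ has a point over a finite separable extension $K(t)[y]/(G)$, with $G\in K[t][y]$ monic. For $p$ prime to some nonzero $D\in K[t]$, a root of $G$ modulo $p$ gives a point of $V$ over the residue field of $p$, and this point lifts by smoothness. To find such a $p$ we use Schur's argument. If $c=G(t,0)$ is zero, any $p$ works. Otherwise $G(t,cDt^N)/c$ is congruent to $1$ modulo $D$ and is nonconstant for large $N$, and we take one of its prime factors.

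Let $w\in W(O_p)$ be the resulting point and $\varpi$ a uniformizer. Add $p$ to $\Sigma$ with the local lift
$$W\times\mathbb A^2\dashrightarrow X,\qquad (z,\tau,v)\mapsto s(z,v/\tau),\qquad w_p=(w,\varpi,0).$$
This is a chart, because its class is pulled back along $s_0\circ\mathrm{pr}_W$. The new lattice at $p$ is the old one plus $O_p\cdot\theta(w)/\varpi$. So $H^0(\mathcal E^\vee)$ is replaced by a subspace that does not contain $\xi$.

After finitely many such steps, every $\xi\in H^0(\mathcal E^\vee)$ kills all velocities. Since $f$ is free, a nonzero $\xi$ then has nonzero image in
$$\Omega_{K(t)/k}=(\Omega_{K/k}\otimes K(t))\oplus K(t)\,dt.$$
The function $\xi(t\partial_tf)$ is constant and vanishes at $0$, so the $dt$-component is zero. Hence one of the constants $\xi(\partial f)$ is nonzero, which is $(*)$. Finally, a summand of $\mathcal E$ of negative degree would give a nonzero section of $\mathcal E^\vee$ with a zero, contradicting $(*)$. ∎

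### 3.3. Patching

Fix a presentation of $f$. Let $S=K[[\epsilon_1,\dots,\epsilon_r]]$, with maximal ideal $\mathfrak m$. The completed local ring of $\mathbb P^1_S$ at $p\in\Sigma$ is $R_p=O_p[[\epsilon]]$. For each $p\in\Sigma$, let $\Pi_p\colon W_p\times\mathbb A^r\dashrightarrow X$ be a rational map that is defined at the generic point of $(w_p,0)$ and restricts to $\pi_p$ on $W_p\times\{0\}$.

A *deformation* consists of a rational map $F\colon\mathbb P^1_S\dashrightarrow X$ and lifts $\tilde w_p\in W_p(R_p)$ of the $w_p$. We require that $F$ be defined along $C$ with restriction $f$, and that $F=\Pi_p(\tilde w_p,\epsilon)$ over $\operatorname{Frac}R_p$.

**Lemma 3.7.** *Suppose that $\mathcal E$ is globally generated.*

1. *There is a deformation for which $\tilde w_0\bmod t$ is the constant point $w_0(0)\in W_0(K)\subseteq W_0(S)$.*
2. *Take $\Pi_p=\pi_p$ for all $p$. For suitable $r$ there is a deformation such that the sections $\partial F/\partial\epsilon_i|_{\epsilon=0}$ span $H^0(\mathcal E)$ and, for each $p$, the vectors $\partial\tilde w_p/\partial\epsilon_i$ generate $\tilde w_p^*T_{W_p}$.*

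*Proof.* Consider the map
$$\Phi\colon H^0(C,f^*T_X)\oplus\bigoplus_{p\in\Sigma}w_p^*T_{W_p}\longrightarrow\bigoplus_{p\in\Sigma}f^*T_X\otimes K_p,\qquad(\sigma,(\nu_p))\mapsto(\sigma-d\pi_p\nu_p)_p.$$
Its cokernel is $H^1(\mathcal E)=0$. It remains surjective if we require $\nu_0$ to be divisible by $t$, because $H^1(\mathcal E(-1))=0$.

Given a solution modulo $\mathfrak m^j$, lift $F|_C$ and the $\tilde w_p$ arbitrarily modulo $\mathfrak m^{j+1}$, using smoothness. In case (1), choose the lift of $\tilde w_0$ to be constant modulo $t$. The discrepancies lie in the target of $\Phi\otimes\mathfrak m^j/\mathfrak m^{j+1}$, so they can be corrected. We obtain a formal solution, with $F\in X^\circ(\mathcal O(C)[[\epsilon]])$.

In case (2), first-order solutions are given by elements of $\ker\Phi$. This kernel surjects onto $H^0(\mathcal E)$. Its image in $w_p^*T_{W_p}$ contains $\ker d\pi_p$ and generates the quotient by $\ker d\pi_p$, so it generates the whole module. We choose finitely many elements of $\ker\Phi$ that span $H^0(\mathcal E)$ and generate each $w_p^*T_{W_p}$, take them as first-order terms, and apply Nakayama's lemma.

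It remains to show that $F$ is rational. Let $g$ be a coordinate function on $X^\circ$. The equation $F=\Pi_p(\tilde w_p,\epsilon)$ gives $g(F)=a_p/b_p$ with $a_p,b_p\in R_p$ and $b_p\notin\mathfrak mR_p$. By Weierstrass preparation, $b_p$ cuts out a divisor $D_p\subseteq\mathbb P^1_S$ that is finite and flat over $S$ and misses $C$. So $g(F)$ defines compatible sections of $\mathcal O(\sum D_p)$ on all the schemes $\mathbb P^1_{S/\mathfrak m^j}$. These come from a section on $\mathbb P^1_S$. ∎

**Remark 3.8.** Let $K'=\operatorname{Frac}S$ and let $q$ be a closed point of $\mathbb P^1_{K'}$. If the closure of $q$ in $\mathbb P^1_S$ misses $C$, then it is finite over $S$ and integral, hence the spectrum of a complete local ring. Its closed point is some $p\in\Sigma$, and we say that $q$ is *near* $p$. The closure equals $\operatorname{Spec}R_p/\mathfrak q$ for a height one prime $\mathfrak q$, and $O_q$ is the completion of $(R_p)_{\mathfrak q}$.

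Suppose $p$ is rational and $\tilde\tau\in R_p$ reduces to a uniformizer of $O_p$. Then $R_p/(\tilde\tau)=S$. So $\tilde\tau$ vanishes at exactly one point near $p$, and that point is $K'$-rational.

### 3.4. Integral models

The following variant of Néron's smoothening provides local lifts at arbitrary punctures.

**Lemma 3.9.** *Let $V$ be a smooth $k$-variety and let $v\in V(K_p)$. There are a smooth $k$-variety $\mathcal V$, a function $\tau$ on it, a smooth map $\rho\colon\mathcal V[1/\tau]\to V$, and a point $v'\in\mathcal V(O_p)$, such that $\tau(v')$ is a uniformizer and $\rho(v')=v$.*

*Suppose also that $b\colon V\times\mathbb A^1\dashrightarrow X$ is defined at $(v,1)$, with $\delta=b(v,1)\in X(O_p)$. Then these data and an integer $M\geq1$ can be chosen so that*
$$(z,u')\mapsto b\big(\rho(z),\,1+\tau(z)^Mu'\big)$$
*is defined along $\{\tau=0\}\times\mathbb A^1$. There it equals a morphism $\bar b(z)$ independent of $u'$, and $\bar b(v'(p))=\delta(p)$.*

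*Proof.* Shrink $V$ so that it is standard étale over $\mathbb A^m$. Thus $V=\{g(x,y)=0,\ h(x,y)\ne0\}\subseteq\mathbb A^m\times\mathbb A^1$, with $h$ a multiple of $g_y=\partial g/\partial y$. Choose a smooth domain $B\to O_p$ and an element $\tau\in B$ mapping to a uniformizer, such that $v$ comes from a point $(x_0,y_0)\in V(B[1/\tau])$. Substitute $x=x_0+\tau^{2N}x'$ and $y=y_0+\tau^Ny'$. For large $N$, Taylor expansion gives
$$g=\tau^Ng_y(x_0,y_0)\,G,\qquad h=h(x_0,y_0)\,H,$$
with $G\in y'+\tau B[x',y']$ and $H\in1+\tau B[x',y']$.

The scheme $\{G=0,\ H\,\partial G/\partial y'\ne0\}$ is smooth over $B$, and after inverting $\tau$ it is open in $\operatorname{Spec}B[1/\tau]\times V$. Let $v'$ be its point $x'=y'=0$, let $\mathcal V$ be the component containing $v'$, and let $\rho$ be the projection to $V$.

For the second part, choose an affine open of $X$ containing $\delta$. Write the coordinates of $b$ as quotients $A_j/A_0$ of polynomials in $(x,y,u)$, with $A_0(v,1)\neq0$. Choose $B$ large enough that $a=A_0(x_0,y_0,1)$ is a unit in $B[1/\tau]$ and that each $d_j=A_j(x_0,y_0,1)/a$ lies in $B$. For large $N$ and $M$,
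$$A_j(x,y,1+\tau^Mu')/a\in d_j+\tau B[x',y',u'].$$
Since $d_0=1$, the claim follows. ∎

## 4. Smoothing ghost homotopies

The goal of this section is Proposition 4.6, which approximates a chain of ghost homotopies by one member of a spray. We first move a curve whose punctures are all charted.

### 4.1. Moving a charted curve

**Proposition 4.1.** *Let $f\in X(K(t))$ be free, charted at every closed point of $\mathbb A^1_K$, and regular at $0$ and $1$. Then $f(0)$ is free and is joined to $f(1)$.*

*Proof.* Choose a presentation using the identity chart at $0$ and $1$, charts at the other finite points, and Lemma 3.9 with $V=X$ at $\infty$. Apply Lemma 3.6, and take a deformation $F$ as in Lemma 3.7(2). By Lemma 2.2, each $\tilde w_p$ is flat and $F$ is flat at every point of $C$.

Let $q$ be a closed point of $\mathbb P^1_{K'}$. The class $\alpha(F)$ is unramified at $q$ in each of the following cases.

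- The closure of $q$ meets $C$. Then $F$ is regular and flat at $q$.
- The point $q$ is near $p\neq\infty$. Then $\alpha(F)$ is the pullback of the unramified class $\alpha(\pi_p)$ along the flat map $\operatorname{Spec}O_q\to W_p$.
- The point $q$ is near $\infty$ and $\tau(\tilde w_\infty)$ is a unit at $q$. Then $F=\rho(\tilde w_\infty)$ is regular and flat at $q$.

By Remark 3.8, only one point is left over, and it is rational and near $\infty$.

Since $F=\tilde w_p\in X(R_p)$ for $p=0,1$, faithful flatness of completion shows that $F$ is defined along the sections $t=0$ and $t=1$ of $\mathbb P^1_S$. The derivatives of $F(0)\in X(S)$ generate the tangent space, so $F(0)$ is generic over $K'$. Lemma 2.8 now gives $\alpha(F)=\alpha(F(0))$ in $P(K'(t))$.

Write $S$ as a filtered colimit of smooth $k$-algebras. By (P1), the map $F$ and this equality descend to a rational map $s\colon W\times\mathbb A^1\dashrightarrow X$, defined along both sections, with $\operatorname{Spec}S\to W$. Let $w\in W(K)$ be the image of the closed point. As in Lemma 2.2, $s_0$ is smooth at $w$. After shrinking $W$, we have a spray that joins $x=f(0)$ to $f(1)$.

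It remains to show that $x$ is free. Let $\xi\in N(x)$, viewed as a covector on the fiber $\mathcal E|_0=T_xX$. Let $\sigma\in H^0(\mathcal E)$ vanish at $0$. By the choice of deformation, some $K$-algebra map $S\to K[e]/(e^2)$ specializes $F$ to $f+e\sigma$. This is a $K[e]/(e^2)$-point of $W_x$ with velocity $f'(0)+e\sigma'(0)$. Hence $\xi(\sigma'(0))=0$.

Write $\mathcal E=\mathcal E^+\oplus\mathcal O^m$ with $\mathcal E^+$ ample. The vectors $\sigma'(0)$ span $\mathcal E^+|_0$, so $\xi$ extends to a global section of $\mathcal E^\vee$. If $\xi\ne0$, then $(*)$ gives $\xi(\partial x)\ne0$ for some $\partial$, contradicting $\xi\in N(x)$. ∎

### 4.2. Closing the punctures

**Definition 4.2.** A *ghost path* is a curve $f\in X(K(t))$ such that, at each closed point $p\in\mathbb A^1_K$, one of the following holds:

- $f$ is charted at $p$;
- $f$ is joined over $K_p$ to some $\delta_p\in X(O_p)$.

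We require the second alternative at $0$ and $1$, and say that the path runs from $\delta_0(0)$ to $\delta_1(1)$.

**Proposition 4.3.** *Let $f$ be a free ghost path from $x$ to $y$, and let $K'=K((\epsilon))$. There is a free curve $F\in X(K'(t))$, charted at every closed point of $\mathbb A^1_{K'}$ and regular at $0$ and $1$, such that $F(0)=x$ and $F(1)$ is a point of $X(K[[\epsilon]])$ reducing to $y$.*

*Proof.* We build a presentation. Call a finite point $p\in\Sigma$ a *ghost point* if we use the second alternative there, as we do at $0$ and $1$. At a ghost point we have a spray $(W,s)$ and $w\in W(K_p)$ with $s_0(w)=f$ and $s_1(w)=\delta_p$. Apply Lemma 3.9 to $(V,v,b)=(W,w,s)$, and set
$$W_p=\mathcal V,\qquad w_p=v',\qquad\pi_p=s_0\circ\rho,\qquad\Pi_p(z,\epsilon)=s\Big(\rho(z),\ \frac{\epsilon}{\tau(z)^M+\epsilon}\Big).$$
Use charts at the other finite points, and Lemma 3.9 with $V=X$ at $\infty$. Add teeth by Lemma 3.6, and put $\Pi_p=\pi_p$ away from the ghost points.

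Let $F$ be given by Lemma 3.7(1) with $r=1$. It is free over $K(t)((\epsilon))$ by Lemma 3.4(3). This field is the completion of $K'(t)$ along the excellent ring $K[[\epsilon]][t]_{(\epsilon)}$, so it is separable over $K'(t)$. Hence $F$ is free.

Let $q\in\mathbb P^1_{K'}$ be a closed point. If its closure meets $C$, then $F$ is regular at $q$. If $q$ is near a point $p$ at which we used a chart, then $\tilde w_p$ is a local lift of $F$ to that chart, since being defined and smooth is an open condition. Otherwise $q$ is near $\infty$ or near a ghost point. Put $\tilde\tau=\tau(\tilde w_p)$. There are three cases.

*The function $\tilde\tau$ is a unit at $q$.* If $p=\infty$, then $F=\rho(\tilde w_p)$ is regular at $q$. If $p$ is a ghost point, then $\big(\rho(\tilde w_p),\epsilon/(\tilde\tau^M+\epsilon)\big)$ is an $O_q$-point of the chart $W\times\mathbb P^1$. It is a local lift of $F$, because its generic point is a generization of $(w,0)$.

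*The function $\tilde\tau$ vanishes at $q$, and $p$ is a ghost point.* Then $u'=-1/(\tilde\tau^M+\epsilon)$ lies in $O_q$, and
$$\frac{\epsilon}{\tilde\tau^M+\epsilon}=1+\tilde\tau^Mu'.$$
By Lemma 3.9, $F$ is regular at $q$, with value $\bar b(\tilde w_p\bmod\tilde\tau)$. For $p=0$, the condition in Lemma 3.7(1) shows that $q=0$ and that this value is $x$. For $p=1$, there is one such point $q_1$. It is rational, and the value there lies in $X(K[[\epsilon]])$ and reduces to $y$.

*The function $\tilde\tau$ vanishes at $q$, and $p=\infty$.* There is one such point $q_\infty$, and it is rational.

To finish, apply the automorphism of $\mathbb P^1_{K'}$ that takes $(0,q_1,q_\infty)$ to $(0,1,\infty)$. ∎

### 4.3. Induction on depth

**Notation 4.4.** Let $L/k$ be a complete discretely valued field. For $x,y\in X(L)$, write $x\rightsquigarrow y$ if $x$ is joined to points arbitrarily close to $y$ in the valuation topology.

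We use two consequences of the implicit function theorem. Smooth morphisms are open on $L$-points, and the $L$-points of a Zariski dense open subscheme of a smooth $L$-scheme are dense.

**Lemma 4.5.**

1. *Let $f$ be a free ghost path over $K$ from $x$ to $y$. Then $x$ and $y$ are free. If $K$ is complete and discretely valued, then $x\rightsquigarrow y$.*
2. *If $x$ is free and $x\rightsquigarrow y\rightsquigarrow z$, then $x\rightsquigarrow z$.*

*Proof.* (1) By Propositions 4.3 and 4.1, $x$ is free over $K((\epsilon))$, hence over $K$. The substitution $t\mapsto1-t$ shows that $y$ is free too.

The same propositions give a spray and a point $w\in W_x(K((\epsilon)))$ such that $s_1(w)$ is integral and reduces to $y$. By Popescu's theorem, there is a smooth $K[\epsilon]$-algebra $B\to K[[\epsilon]]$ such that $w$ descends to $B[1/\epsilon]$ and $s_1(w)$ descends compatibly to $B$. The point $B\to K$ maps to $y$. If $K$ is complete, this point is a limit of $K$-points of $\operatorname{Spec}B$ with $\epsilon\ne0$, and $x$ is joined to their images.

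(2) Let $\mathcal N$ be an open neighborhood of $z$. Some spray $(W',s')$ joins $y$ to a point of $\mathcal N$. Since $s_0'$ is open on $L$-points, it does the same for all points close to $y$. So $x$ is joined to some $y'$ by a member $f(t)=s(w,t)$ of a spray, and $y'$ is joined to some $z'\in\mathcal N$ by a point $w'\in W'(L)$.

The curve $f$ is charted everywhere by $W\times\mathbb P^1$, and it is free by Lemma 3.4. By Hensel's lemma, $w'$ lifts to $\tilde w'\in W'(O_1)$ with $s_0'(\tilde w')=f$. With $\delta_0=f$ and $\delta_1=s_1'(\tilde w')$, the curve $f$ is a ghost path from $x$ to $z'$. By (1), $x$ is joined to a point of $\mathcal N$. ∎

**Proposition 4.6.** *Let $x,y\in X(K)$, with $x$ free and $x\sim_ny$. Then $y$ is free. If $K$ is complete and discretely valued, then $x\rightsquigarrow y$.*

*Proof.* We use induction on $n$, for all fields $K$ at once. The case $n=0$ is trivial. For the step from $n$ to $n+1$, Lemma 4.5(2) lets us assume that $x$ and $y$ lift the ends of a single $h\in\mathcal S^n(X)(K[t])$.

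Lift $h$ over $K(t)$ to a curve $f\in X(K(t))$. At $p=0,1$, and at the finitely many points of $\mathbb A^1_K$ where $f$ is not regular, lift $h$ to some $\delta_p\in X(O_p)$. Then
$$x\sim_n\delta_0(0),\qquad f\sim_n\delta_p\ \text{ over }K_p,\qquad\delta_1(1)\sim_ny.$$
By induction $\delta_0(0)$ is free, so $\delta_0$ is free over $K_0=K((t))$ by Lemma 3.4(3). By induction again, $f$ is free over $K_0$. Lemma 3.4(2) shows that $f$ is free over $K(t)$, and then over every $K_p$.

A third use of induction gives $f\rightsquigarrow\delta_p$ over $K_p$. So $f$ is joined to a point of $X(O_p)$ with the same reduction as $\delta_p$. Thus $f$ is a free ghost path from $\delta_0(0)$ to $\delta_1(1)$. Both conclusions now follow from Lemma 4.5 and the inductive hypothesis at the two ends. ∎

## 5. General position and excision

We can now prove the results stated in the introduction.

### 5.1. General position

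**Theorem 5.1.** *Let $X$ be a smooth $k$-variety, let $P$ be an invariant, and let $\alpha\in P(k(X))$ be unramified on $X$. Let $x,y\in X(K)$ be $\mathbb A^1$-equivalent, with $x$ generic. If $\alpha$ extends to a class $\alpha_V$ on an affine open $V$ containing $y$, then $\alpha(x)=\alpha_V(y)$ in $P(K)$.*

*Proof.* Let $L=K((\epsilon))$. By Lemma 3.4 and Propositions 2.4 and 4.6, we have $x\rightsquigarrow y$ over $L$. So there are a spray and a point $w\in W_x(L)$ such that $s_1(w)$ lies in $V(K[[\epsilon]])$ and reduces to $y$. This is an open condition on $w$.

In particular $s_1^{-1}(V)\ne\emptyset$. Hence $s^*\alpha_V$ lifts the constant class $\alpha(s)=\alpha(s_0)$ at the point $u=1$ of $\mathbb P^1_{k(W)}$. Lemma 2.8 gives $s_1^*\alpha_V=s_0^*\alpha_V$ over $k(W)$. By (P1), this equality holds on a dense affine open $W^\circ\subseteq W$.

Because $x$ is generic, $W^\circ_x$ is Zariski dense in $W_x$. We may therefore move $w$ into $W^\circ$. Now $\alpha_V(s_1(w))\in P(K[[\epsilon]])$ lifts the constant class $\alpha(x)$, and its value at $\epsilon=0$ is $\alpha_V(y)$. Lemma 2.8 completes the proof. ∎

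*Proof of Theorem 1.1.* Take $P=P_U$, and let $\alpha$ be the class of the generic point of $U$. It is unramified on $X$, since $U$ contains every point of codimension one. Take $V\subseteq U$, and let $\alpha_V$ be the class of the inclusion. ∎

### 5.2. Fibrations

The following criterion is essentially [BHS2, Theorem 2.2].

**Lemma 5.2.** *Let $Y$ be a smooth variety. Suppose that, for every $K$, any two generic points of $Y(K)$ are $\mathbb A^1$-equivalent. Then the same holds for any two points of $Y(K)$.*

*Proof.* Let $m=\dim Y$ and $y\in Y(K)$. Formal coordinates at $y$ define $\tilde y\in Y(K[[t_1,\dots,t_m]])$. By Lemma 2.2, $\tilde y$ is generic over $K_1=K((t_1))\cdots((t_m))$. Since $P_Y(K)\to P_Y(K_1)$ is injective by Lemma 2.8, we may replace $K$ by $K_1$ and assume that there is a generic point $\eta\in Y(K)$.

For any $y\in Y(K)$, the point $\tilde y$ then has the constant class of $\eta$. Setting $t_m,\dots,t_1$ to zero in turn and applying Lemma 2.8 each time shows that $y$ has this class too. ∎

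*Proof of Theorem 1.3.* The generic fiber has a rational point; let $\alpha\in P_Y(k(X))$ be its class. The generic fiber is $\mathbb A^1$-connected, so each of its points over a separable extension of $k(X)$ has class $\alpha$. This applies over $\operatorname{Frac}\widehat{\mathcal O}_{X,z}$, and the given sections show that $\alpha$ is unramified on $X$.

Let $y_1,y_2\in Y(K)$ be generic. Their images in $X$ are generic and $\mathbb A^1$-equivalent, and $y_i$ has class $\alpha(\varphi(y_i))$. These classes agree by Theorem 5.1. Now apply Lemma 5.2 and Proposition 2.3. ∎

**Corollary 5.3.** *Let $Y\to X$ be a proper birational morphism of smooth varieties over any field. Then $Y$ is $\mathbb A^1$-connected if and only if $X$ is.*

*Proof.* A rational point of $X$ is the center of a valuation of $k(X)$ with residue field $k$, so it lifts to $Y$ by properness. If $X$ is $\mathbb A^1$-connected, Theorem 1.3 applies by the valuative criterion. Conversely, generic points of $X$ lift to $Y$, so Lemma 5.2 applies to $X$. ∎

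### 5.3. Excision

Applying Theorem 1.3 to an open immersion gives the first part of Theorem 1.2.

**Corollary 5.4.** *An essentially $\mathbb A^1$-connected variety is $\mathbb A^1$-connected if and only if it has a rational point.*

**Theorem 5.5.** *Let $k$ be infinite and perfect, and let $X$ be smooth and $\mathbb A^1$-connected. Let $U=X\setminus Z$ with $Z$ closed of codimension at least $d\ge2$, and let $u\in U(k)$. Then the homotopy fiber $\mathcal F$ of $\mathrm L_{\rm mot}U\to\mathrm L_{\rm mot}X$ over $u$ is $(d-2)$-connected.*

*Proof.* By Corollary 5.4, $U$ is $\mathbb A^1$-connected. In codimensions two and three, [AD, Theorem 4.1] needs no further hypothesis. It says that $\pi_1^{\mathbb A^1}(U)\to\pi_1^{\mathbb A^1}(X)$ is an epimorphism, and an isomorphism if $d\ge3$. This settles $d=2$.

For $d\ge3$, it shows that $\mathcal F$ is connected and that $\pi_1\mathcal F$ is abelian, being a quotient of $\pi_2^{\mathbb A^1}(X)$. So the sheaves $\pi_j\mathcal F$, for $j\geq1$, are strictly $\mathbb A^1$-invariant [Mo2, Theorems 5.46 and 6.1, Corollary 6.2].

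For $V$ étale over $X$, let $Q_V=V\times_{\mathrm L_{\rm mot}X}\{u\}$, formed in Nisnevich sheaves of spaces. The functor $\mathrm L_{\rm mot}$ commutes with base change along maps of motivic spaces [Ho, Proposition 3.15]. Hence $\mathrm L_{\rm mot}Q_X\simeq *$ and $\mathrm L_{\rm mot}Q_U\simeq\mathcal F$.

Let $M$ be strictly $\mathbb A^1$-invariant. We claim that $H^i(Q_X,Q_U;M)=0$ for $i<d$. Since $X$ is $\mathbb A^1$-connected, the map $X\to\mathrm L_{\rm mot}X$ is Nisnevich-locally constant. By descent it suffices to treat the pair $(Q_V,Q_{V\setminus Z})$ when $V\to\mathrm L_{\rm mot}X$ is constant. Then $Q_V\simeq V\times\Omega\mathrm L_{\rm mot}X$ is a colimit of schemes $V\times T$ with $T$ smooth. The relative cohomology is therefore a limit of complexes $R\Gamma_{Z_V\times T}(V\times T,M)$. These vanish in degrees below $d$ by [Mo1, Lemma 6.4.4], which proves the claim.

It follows that $H^j(\mathcal F,M)=0$ for $1\le j\le d-2$. If the first nontrivial sheaf $\pi_j\mathcal F$ occurred in this range, the Postnikov map $\mathcal F\to K(\pi_j\mathcal F,j)$ would be a nonzero such class. ∎

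## 6. Examples

We first show that the hypotheses above are needed, and then give two applications.

### 6.1. Sharpness

**Example 6.1.** The point $x$ in Theorem 1.1 cannot be arbitrary. Let $X$ be a complex abelian surface blown up at a point, and let $Z$ consist of two points of the exceptional curve $E$. All points of $E(\mathbb C)$ are $\mathbb A^1$-equivalent in $X$. But $X\setminus Z$ receives no nonconstant map from $\mathbb A^1_K$ for any $K$. So it is $\mathbb A^1$-rigid, and distinct points of it are inequivalent.

**Example 6.2.** The rational point in Corollary 5.4 is not automatic (compare [AD, 2.16]). Over $\mathbb F_q$, the variety $\mathbb P^2\setminus\mathbb P^2(\mathbb F_q)$ is not $\mathbb A^1$-connected. It becomes $\mathbb A^1$-connected as soon as one rational point is put back.

**Remark 6.3.** For a fixed field $k$, the following are equivalent:

1. every essentially $\mathbb A^1$-connected $k$-variety is $\mathbb A^1$-connected;
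2. every smooth $\mathbb A^1$-connected $k$-variety has Zariski dense rational points.

Indeed, (2) implies (1) by Corollary 5.4. Conversely, suppose $X$ is $\mathbb A^1$-connected and $X(k)$ lies in a proper closed subset $D$. Then $(X\times X)\setminus(D\times D)$ is essentially $\mathbb A^1$-connected and has no rational point. Condition (2) holds for large fields by definition. We do not know whether it holds for $k=\mathbb Q$.

### 6.2. Torsors

**Example 6.4.** Let $G$ be a connected reductive group in characteristic zero. Then $H^1_{\text{ét}}(-,G)$ is an invariant; (P2) is the theorem of Raghunathan–Ramanathan [RR]. Let $U$ be essentially $\mathbb A^1$-connected and let $u\in U(k)$. By Theorem 5.1, every $G$-torsor on $U$ is generically isomorphic to the constant torsor given by its fiber at $u$. We do not need the torsor to extend over the deleted locus.

### 6.3. Configuration spaces

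**Proposition 6.5.** *Let $\operatorname{char}k=0$, and let $X$ be smooth, quasi-projective and $\mathbb A^1$-connected, with $\dim X\ge2$. Let $B_n(X)$ be the variety of étale subschemes of $X$ of degree $n$. Two points of $B_n(X)(K)$ are $\mathbb A^1$-equivalent if and only if their étale $K$-algebras are isomorphic.*

*Proof.* In characteristic zero, the stack of étale covers of degree $n$ is a motivic space. So $\mathbb A^1$-equivalent points have isomorphic algebras.

Conversely, suppose that both algebras are isomorphic to $A$. Pushforward along $\operatorname{Spec}A\to\operatorname{Spec}K$ preserves motivic equivalences [BH, Proposition 2.11]. It also preserves connected motivic spaces, because a finite algebra over a henselian local ring is a product of henselian local rings. So the Weil restriction $\operatorname{Res}_{A/K}X_A$ is $\mathbb A^1$-connected.

The open subvariety parametrizing closed immersions $\operatorname{Spec}A\to X$ is geometrically $X^n$ minus the diagonals, so its complement has codimension at least two. It maps to $B_n(X)_K$, and both given points lift to rational points of it. By Corollary 5.4 it is $\mathbb A^1$-connected. ∎

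Thus any count defined by a map from $B_n(X)$ to a motivic space depends only on the Galois type of the configuration. For $X=\mathbb P^1$, the case of the Wronski map, the diagonals are divisors, and one must extend the count across them, as in [BL].
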